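\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\fL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Lyn}{\mathrm{Lyn}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Linking of letters over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monroe and Sinha showed that letter-linking invariants span the rational duals of the lower
central series subquotients of a free group. We determine these invariants over the integers,
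for free groups and for all right-angled Artin groups. We find all relations among them,
construct an integral basis consisting of single distinct-vertex graphs, and identify the
lattice they span. The cokernel has a cyclic summand of order
$r_1!\cdots r_k!/\gcd(r_1,\ldots,r_k)$ for each Lyndon word with runs of lengths
$r_1,\ldots,r_k$.
\end{abstract}

\maketitle

\section{Introduction}

Linking numbers are integers. To find one in a word, pair each $a$ with an $a^{-1}$ and count,
with signs, the $b$'s which lie between partners. Monroe and Sinha \cite{MS20} iterate this
process. They obtain an invariant for each \emph{distinct-vertex graph}, that is, for each
oriented tree whose vertices are labeled by generators so that neighbors have different labels.
Their main theorem says that the trees with $i$ edges span
$\Hom(\gamma_iF/\gamma_{i+1}F,\Q)$, where $F=\gamma_0F\supset\gamma_1F\supset\cdots$ is the
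lower central series of a free group.

With $\Z$ in place of $\Q$ the statement is false. The commutator $[a,[a,b]]$ belongs to a
basis of $\gamma_2F/\gamma_3F$, yet its linking numbers with three letters are all even.
Monroe and Sinha compute the index of their invariants among all integer-valued functionals in
small cases. They ask for this index in general, for a basis of distinct-vertex graphs, and for
a better understanding of the relations \cite[Section 5.3]{MS20}.

Our main result, Theorem~\ref{main}, answers the three questions over the integers. For free
groups it says the following.
\begin{itemize}
\item Every linear relation among letter-linking invariants follows from antisymmetry, the
Arnold relation on three distinct letters, and a four-term relation on two letters.
\item An explicit, recursively defined family of distinct-vertex graphs, which we call basic
trees, is a $\Z$-basis for the lattice of letter-linking invariants.
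\item The same lattice has the basis
\[
\frac{r_1!\cdots r_k!}{\gcd(r_1,\ldots,r_k)}\;\partial_w ,
\]
where $w=a_1^{r_1}\cdots a_k^{r_k}$, with $a_j\neq a_{j+1}$, ranges over Lyndon words, and
$\partial_w$ is the augmented iterated Fox derivative.
\end{itemize}
The $\partial_w$ are the Chen--Fox--Lyndon basis of the full integral dual \cite{CFL58}, so the
last statement gives the cokernel as well as the index. In particular, on two or more
generators, the trees with $i$ edges span over a commutative ring exactly when $i!$ is
invertible in it. We prove the theorem for all right-angled Artin groups. Partial commutation
is needed even for the free case, because the recursion defining basic trees passes through
alphabets in which some letters commute.

Two other extensions of \cite{MS20} are known. Gadish, Ozbek, Sinha and Walter \cite{GOSW24}
carry the rational theory to arbitrary groups. Gadish \cite{Gad23} defines letter-braiding
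invariants for any group over any principal ideal domain, and shows that they detect the
dimension series. On a free group these are all of the Magnus coefficients, so they form a
larger lattice than the linking invariants, and our theorem measures the difference exactly.
Rational bases of graphs for cofree Lie coalgebras were given by Walter \cite{Wal10} and by
Walter and Shiri \cite{WS15}, but without the distinct-vertex condition which linking requires.

The proof has two parts, and neither uses the rational theorem. First we regard linking numbers
as polynomials in the exponents of a word. A form of the cyclic inclusion-exclusion of F\'eray
and Boussicault \cite{BF09,Fer14} identifies the ring which these polynomials generate. We then
decompose that ring into copies of the ring of symmetric functions. This step is modeled on
Hazewinkel's polynomial generators for quasisymmetric functions \cite{Haz04a}, and an index of a
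similar shape occurs in his study of the dual primitives \cite{Haz04b}. Second, we reduce any
tree to basic trees by a process in the spirit of Lazard elimination \cite{Reu93}, using only
relations with unit coefficients, and we count what remains.

\tableofcontents

\section{Linking numbers as polynomials}

\subsection{Basic definitions}

Let $\Gamma$ be a simple graph on a totally ordered set $S$ of {\bf letters}. Outside of
Section~\ref{graphs} we assume that $S$ is finite. Let $G=G_\Gamma$ be the group generated by
$S$, with the relations that two letters commute when they are \emph{not} adjacent in $\Gamma$.
These are the right-angled Artin groups, and in our convention complete graphs give free groups.
As in \cite{MS20} we set $[g,h]=ghg^{-1}h^{-1}$, $\gamma_0G=G$ and
$\gamma_{i+1}G=[\gamma_iG,G]$.

An {\bf expression} is a formal product $g=x_1^{t_1}\cdots x_k^{t_k}$, where the $x_j$ are any
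letters and the $t_j$ are integers or commuting indeterminates. From now on a {\bf word} is a
finite sequence of letters, with no inverses.

\begin{definition}
A {\bf $\Gamma$-graph} is a finite simple graph $H$ with oriented edges and a labeling $\ell$ of
its vertices by letters, such that the ends of each edge have labels adjacent in $\Gamma$. It is
a {\bf $\Gamma$-tree} if the underlying graph is a tree. The {\bf content} of $H$ is the monomial
$z^H=\prod_vz_{\ell(v)}$ in commuting variables $z_a$, $a \in S$. The content $z^w$ of a word is
defined in the same way.

A {\bf placement} of $H$ in $g=x_1^{t_1}\cdots x_k^{t_k}$ is a map $\pi$ from the vertices of $H$
to $\{1,\ldots,k\}$ which preserves labels, so that $x_{\pi(v)}=\ell(v)$, and has
$\pi(u)<\pi(v)$ for each edge $u\to v$. The {\bf linking polynomial} of $H$ is the sum over
placements
\[
\Phi_H(g)=\sum_\pi\prod_vt_{\pi(v)} .
\]
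\end{definition}

The polynomial of a disjoint union is the product of the polynomials of its parts.

The invariants of \cite{MS20} are indexed by {\bf symbols}, which are a notation for rooted
distinct-vertex trees with edges directed toward the root. A letter denotes a single vertex, and
$(\sigma)\tau$ denotes the result of adding an edge from the root of $\sigma$ to the root of
$\tau$, the latter remaining the root. We recall their definition, for an expression with all
$t_j=\pm1$. A symbol $\sigma$ determines a multiplicity $f_\sigma(j)$ at each position $j$,
supported on the occurrences of its root letter, and its invariant is $\sum_jt_jf_\sigma(j)$. For
a letter $a$, the function $f_a$ is the indicator of its occurrences. If the invariant of
$\sigma$ vanishes, the signed points $\sum_j t_jf_\sigma(j)[j]$ are paired off to bound
intervals, each of which takes the sign of its left end. Then $f_{(\sigma)\tau}(j)$ is
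$f_\tau(j)$ times the signed number of intervals containing $j$.

\begin{proposition}\label{agree}
Wherever the letter-linking invariant of a symbol is defined, it equals the linking polynomial
of the corresponding tree.
\end{proposition}

\begin{proof}
If $f_\tau(j)\neq0$ then $j$ is not an endpoint of an interval, since the root letters of
$\sigma$ and $\tau$ differ. Add up the signs of all endpoints to the left of $j$. An interval
lying wholly to the left contributes zero, and one containing $j$ contributes its sign. Hence
\[
f_{(\sigma)\tau}(j)=f_\tau(j)\sum_{j'<j}t_{j'}f_\sigma(j').
\]
By induction, $t_jf_\sigma(j)$ is the part of $\Phi_\sigma(g)$ coming from placements which send
the root to $j$.
\end{proof}

\subsection{An example, through running counts}

\begin{example}
Consider
\[
g=[a,[a,b]]=a^2\,b\,a^{-1}\,b^{-1}\,a^{-1}\,b\,a\,b^{-1}\,a^{-1}.
\]
The four occurrences of $b$ have signs $+,-,+,-$, and the total exponent of $a$ before them is
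$2,1,0,1$. A placement of $(a)(a)b$ chooses a $b$ and then two earlier $a$'s independently. So
\[
\Phi_{(a)b}(g)=2-1+0-1=0,\qquad \Phi_{(a)(a)b}(g)=2^2-1^2+0^2-1^2=2 .
\]
The Fox derivative $\partial_{aab}$ uses $\binom n2$ where the linking number uses $n^2$, and it
takes the value $1$. The factorials in the main theorem come from this difference.
\end{example}

\subsection{Independence from the expression}

Let $\Sh$ be the rational vector space with basis the words. Products in $\Sh$ will always be
shuffle products. For an expression $g$ set $E(g)=\exp(t_1x_1)\cdots\exp(t_kx_k)$, a series in
noncommuting letters. A word defines a function of $g$, namely its coefficient in $E(g)$, and we
extend linearly to $\Sh$. Since $E(g)$ is group-like, shuffle products become products of
functions \cite[Chapter 3]{Reu93}. The coefficient of $t_1\cdots t_k$ in $E(g)$ is the word
$x_1\cdots x_k$, so an element of $\Sh$ is determined by its function. We identify the two.

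\begin{definition}
Two words are {\bf equivalent} if they differ by a sequence of exchanges of consecutive
commuting letters. A word is {\bf normal} if it is lexicographically largest in its class. For a
normal word $w$ let $\partial_w\in\Sh$ be the sum of the words equivalent to $w$. Let $\cO_\Q$
be the rational span of the $\partial_w$.
\end{definition}

A {\bf linear extension} of a $\Gamma$-graph is an ordering of its vertices in which all edges
point forward. It spells a word.

\begin{lemma}\label{extensions}
$\Phi_H$ is the sum of the words spelled by the linear extensions of $H$. It lies in $\cO_\Q$.
\end{lemma}

\begin{proof}
The coefficient in $E(g)$ of the word spelled by a linear extension is
\[
\sum_\pi\frac{\prod_vt_{\pi(v)}}{\prod_j|\pi^{-1}(j)|!},
\]
summed over the label-preserving $\pi$ which increase weakly along the extension. Such a $\pi$ is
a placement, because the ends of an edge have different labels. Conversely, a placement
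increases weakly along exactly $\prod_j|\pi^{-1}(j)|!$ linear extensions. This proves the first
statement. Exchanging two consecutive vertices with commuting labels takes linear extensions to
linear extensions, so equivalent words have the same coefficient in $\Phi_H$.
\end{proof}

Let $U$ be the quotient of $\Z\langle S\rangle$ in which nonadjacent letters commute. It has the
normal words as a basis, and the $\partial_w$ are the coordinate functionals. Let $\fL\subset U$
be the Lie subring generated by $S$. We use the following theorem, due to Magnus for free groups
and to Droms and to Duchamp and Krob in general; see \cite{DK92,Wad15}.

\begin{theorem}\label{magnus}
The homomorphism $a\mapsto1+a$, from $G$ to the units of the completion of $U$, sends
$g\in\gamma_iG$ to $1+\lambda(g)$ plus terms of degree greater than $i+1$, with
$\lambda(g)\in\fL_{i+1}$. The map $\lambda$ induces an isomorphism
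$\gamma_iG/\gamma_{i+1}G\cong\fL_{i+1}$.
\end{theorem}

\begin{corollary}\label{restrict}
Each $f\in\cO_\Q$ is a well-defined function on $G$. Let $g\in\gamma_iG$ and let $f$ be
homogeneous of degree $d$. Then $f(g)=0$ if $1\le d\le i$, and
$f(g)=\langle f,\lambda(g)\rangle$ if $d=i+1$.
\end{corollary}

\begin{proof}
The value $f(g)$ depends only on the image of $E(g)$ in the completion of $U\otimes\Q$. That image
is obtained from the series of Theorem~\ref{magnus} by the substitution $a\mapsto\exp(a)-1$,
which does not change the lowest nonconstant term.
\end{proof}

Thus a $\Gamma$-graph with $i+1$ vertices defines a homomorphism
$\gamma_iG/\gamma_{i+1}G\to\Z$. We will often use that a product of two or more homogeneous
elements of $\cO_\Q$ of positive degree, with total degree $i+1$, vanishes on $\gamma_iG$. In
particular, disconnected graphs give the zero homomorphism.

\section{Basic identities and the linking ring}

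\subsection{Cycle identities}

The following is cyclic inclusion-exclusion \cite{BF09,Fer14}, in the simple form it takes when
the ends of an edge can never occupy the same position.

\begin{proposition}\label{identities}
Let $H$ be a $\Gamma$-graph.
\begin{enumerate}
\item If $H'$ is obtained by reversing an edge $e$, then $\Phi_H+\Phi_{H'}=\Phi_{H-e}$.
\item If $C$ is the set of edges of a directed cycle in $H$, then $\Phi_H=0$ and
\[
\sum_{\emptyset\neq D\subseteq C}(-1)^{|D|}\Phi_{H-D}=0 .
\]
\item $\Phi_H$ is an integer combination of linking polynomials of forests with the same labeled
vertices as $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a label-preserving map $\pi$, let $\chi_e$ be $1$ if $\pi$ increases along $e$ and $0$
otherwise. The ends of $e$ have different images, so $1-\chi_e$ is the corresponding indicator
for the reversed edge. This gives (1). No map increases all the way around a cycle or decreases
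all the way around it. So $\prod_{e\in C}\chi_e=0=\prod_{e\in C}(\chi_e-1)$, and expanding gives
(2). If the underlying graph of $H$ has a cycle, then by (1) we may make that cycle directed, at
the cost of a sign and of graphs with fewer edges. The resulting graph contributes zero by (2),
so (3) follows by induction on the number of edges.
\end{proof}

\subsection{Integer polynomials}

\begin{definition}
The {\bf linking ring} $\cO$ is the set of $f\in\cO_\Q$ such that
$f(x_1^{t_1}\cdots x_k^{t_k})$ lies in $\Z[t_1,\ldots,t_k]$ for every sequence of letters
$x_1,\ldots,x_k$.

Write a word as $w=a_1^{r_1}\cdots a_k^{r_k}$ with $r_j\ge1$ and $a_j\neq a_{j+1}$. The factors
$a_j^{r_j}$ are its {\bf runs}. Set
\[
r(w)=r_1!\cdots r_k!\qquad\text{and, if $k\geq1$,}\qquad
\kappa(w)=\frac{r(w)}{\gcd(r_1,\ldots,r_k)} .
\]
Let $H_w$ be the $\Gamma$-graph whose vertices are the positions of $w$, with an edge $p\to q$
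whenever $p<q$ and the two labels are adjacent in $\Gamma$. Set $\Psi_w=\Phi_{H_w}$.
\end{definition}

We need the criterion of Anisimov and Knuth \cite{AK79} for normality.

\begin{lemma}\label{normal}
A word is normal if and only if it has no factor $bua$, where $b<a$ are letters and no letter
of the word $bu$ is adjacent to $a$. In particular normality does not depend on the lengths of
the runs, and in a normal word any two runs of a letter $a$ are separated by a letter adjacent
to $a$.
\end{lemma}

\begin{proof}
Replacing such a factor by $abu$ gives a larger equivalent word. Conversely, let $w'>w$ be
equivalent to $w$, with letters $a>b$ at the first place where they differ. For each $c$
adjacent to $a$, the two words have the same subsequence of $a$'s and $c$'s. So the next $a$ in
$w$ comes before any further such $c$, and we have the required factor. Finally, suppose that two
successive runs of $a$ are separated by a word $bu$ with no letter adjacent to $a$. Then $bua$ is
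a forbidden factor if $b<a$, and $ab$ is one if $b>a$.
\end{proof}

\begin{proposition}\label{ring}
For normal $w$ we have $\Psi_w=r(w)\partial_w$, and these elements form a $\Z$-basis of $\cO$.
Moreover $\cO$ is the ring generated by the linking polynomials of $\Gamma$-trees.
\end{proposition}

\begin{proof}
Any linear extension of $H_w$ can be sorted into the original order by exchanging consecutive
vertices not joined by an edge. So it spells a word equivalent to $w$. By
Lemma~\ref{extensions}, $\Psi_w=c\,\partial_w$, where $c$ is the number of linear extensions
spelling $w$ itself. By Lemma~\ref{normal}, equal letters in different runs are joined by a
directed path and must keep their order. These extensions are therefore the permutations within
runs, and $c=r(w)$.

Every $\Phi_H$ lies in $\cO$, by its definition and Lemma~\ref{extensions}. Conversely, let
$f=\sum c_w\partial_w$ lie in $\cO$ and let $w=a_1^{r_1}\cdots a_k^{r_k}$ be normal. The
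coefficient of $t_1^{r_1}\cdots t_k^{r_k}$ in $f(a_1^{t_1}\cdots a_k^{t_k})$ is $c_w/r(w)$, which
is thus an integer. So the $\Psi_w$ are a basis, and $\cO$ is the span of all the $\Phi_H$. The
last statement now follows from Proposition~\ref{identities}(3).
\end{proof}

It follows that $\cO_\Q=\cO\otimes\Q$ is a ring as well. Since products vanish on restriction,
Proposition~\ref{ring} already contains the theorem of Monroe and Sinha.

\subsection{Power sum identities}

The greatest common divisors have a different source. Let $v^{[d]}$ denote the word $v$ with each
letter repeated $d$ times. By Lemma~\ref{normal}, it is normal exactly when $v$ is.

Let $\Lambda=\Z[h_1,h_2,\ldots]$ be the ring of symmetric functions. We use the following facts
\cite[Chapter I]{Mac95}. The power sums $p_d$ freely generate $\Lambda\otimes\Q$, and
\begin{equation}\label{newton}
\sum_{n\ge0}h_ny^n=\exp\Big(\sum_{d\ge1}p_d\,y^d/d\Big).
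\end{equation}
The monomial symmetric functions $m_\mu$ are a $\Z$-basis of $\Lambda$. If the partition $\mu$
has $k_d$ parts equal to $d$, then
\begin{equation}\label{monomial}
m_\mu=\prod_d\frac{p_d^{k_d}}{k_d!}+\sum_\nu c_\nu\, p_{\nu_1}p_{\nu_2}\cdots,
\end{equation}
where $c_\nu\in\Q$ and each $\nu\neq\mu$ is obtained from $\mu$ by adding together some of its
parts.

\begin{proposition}\label{powersums}
Let $v$ be a nonempty normal word. The algebra map $\Lambda\otimes\Q\to\cO_\Q$ with
$p_d\mapsto\Psi_{v^{[d]}}$, which we write as $f\mapsto f[v]$, takes $\Lambda$ into $\cO$.
\end{proposition}

\begin{proof}
Fix an expression with indeterminate exponents. The graph $H_{v^{[d]}}$ has $d$ copies of each
vertex of $H_v$, and all edges from copies of $p$ to copies of $q$ whenever $p\to q$. Given a
placement, let $\rho(q)$ be the largest position taken by a copy of $q$. We sort placements by the
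label-preserving map $\rho$. Let
\[
J_q=\{\,j\le\rho(q)\;:\;x_j=\ell(q),\text{ and }j>\rho(p)\text{ for all }p\to q\,\}.
\]
The placements with a given $\rho$ are obtained by putting the copies of each $q$, independently,
in $J_q$ but not all in $J_q-\{\rho(q)\}$. If $A_q$ and $B_q$ are the sums of the $t_j$ over these
two sets, then
\[
\Psi_{v^{[d]}}=\sum_\rho\prod_q\big(A_q^d-B_q^d\big)=\sum_s\epsilon_sf_s^{\,d}.
\]
Here the finitely many signs $\epsilon_s$ and polynomials $f_s\in\Z[t_1,\ldots,t_k]$ do not
depend on $d$. By \eqref{newton}, the value of $\sum_nh_n[v]\,y^n$ is
$\prod_s(1-f_sy)^{-\epsilon_s}$, which has integer coefficients. So each $h_n[v]$ lies in $\cO$.
\end{proof}

\subsection{Lyndon words and polynomial generators}

A nonempty word is {\bf Lyndon} if it is strictly smaller than each of its nontrivial rotations.
If it has length at least two, its last letter is larger than its first. We use three classical
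facts \cite[Chapters 5 and 6]{Reu93}.
\begin{enumerate}
\item[(L1)] Each word $u$ is uniquely a concatenation of a nonincreasing sequence of Lyndon
words. We write $k_l$ for the number of times that $l$ occurs in it.
\item[(L2)] The shuffle product of these factors is $\big(\prod_lk_l!\big)u$ plus smaller words.
\item[(L3)] Each Lyndon word $w$ has a bracketing $P_w$ whose expansion in $\Z\langle S\rangle$
is $w$ plus a combination of larger words.
\end{enumerate}

Let $\Lyn$ be the set of normal Lyndon words. These represent the Lyndon elements of Lalonde
\cite{Lal93,Wad15}. The {\bf leading word} of a nonzero homogeneous element of $\Sh$ is the largest
word occurring in it. The leading word of $\partial_w$ is $w$, so leading words in $\cO_\Q$ are
normal.

\begin{lemma}\label{lyndon}
With the notation of {\rm(L1)}, the following hold.
\begin{enumerate}
\item A word $u$ is normal if and only if its Lyndon factors are. In that case
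$\prod_l\partial_l^{k_l}$ has leading word $u$, with coefficient $\prod_lk_l!$.
\item $r(u)=\prod_{a\in S}k_a!\;\prod_{|l|\ge2}r(l)^{k_l}$.
\item Let $V$ be the set of words in $\Lyn$ of length at least two whose run lengths have greatest
common divisor $1$. Then $(v,d)\mapsto v^{[d]}$ is a bijection from $V\times\Z_{\ge1}$ to
$\Lyn-S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Factors of normal words are normal. Suppose the Lyndon factors of $u$ are normal. In a fixed
pattern of interleaving, replacing one word by a smaller word of the same length makes the result
smaller. So (L2) gives the stated leading term. The product lies in $\cO_\Q$, so $u$ is normal.

(2) Let $l\ge l'$ be consecutive factors. The first letter of $l'$ is at most the first letter of
$l$, which is less than the last letter of $l$ unless $|l|=1$. So a run can pass from $l$ to $l'$
only if $l$ is a letter $a$ and $l'$ begins with $a$. Then $l'\le a$ forces $l'=a$.

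(3) It suffices to show that a word $v$ involving two or more distinct letters is Lyndon if and
only if $v^{[d]}$ is. A least rotation of $v^{[d]}$ begins with its least letter. It cannot end
with that letter too, since moving the last letter to the front would then decrease it. So least
rotations occur only at multiples of $d$, and they correspond to the least rotations of $v$.
\end{proof}

\begin{theorem}\label{structure}
The ring map
\[
\Z[\,y_a:a\in S\,]\otimes\bigotimes_{v\in V}\Lambda\longrightarrow\cO,
\]
given by $y_a\mapsto\partial_a$ and by $f\mapsto f[v]$ on the factor indexed by $v$, is an
isomorphism.
\end{theorem}

\begin{proof}
Let $u$ be a normal word. For $v\in V$ let $\mu(v)$ be the partition with $k_{v^{[d]}}$ parts
equal to $d$, and set
\[
f_u=\prod_{a\in S}\partial_a^{k_a}\;\prod_{v\in V}m_{\mu(v)}[v].
\]
By Lemma~\ref{lyndon}(1) and (3), the family $(f_u)$ is the image of a $\Z$-basis of the source.
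We show that it is a basis of $\cO$.

Expand $f_u$ by \eqref{monomial}. The first term is
$\prod_a\partial_a^{k_a}\prod_{|l|\ge2}\Psi_l^{k_l}/k_l!$. By Lemma~\ref{lyndon}(1) and (2), it has
leading word $u$ with coefficient $r(u)$. In each other term, some groups of factors
$v^{[d_1]},\ldots,v^{[d_j]}$ have been replaced by single factors $v^{[d_1+\cdots+d_j]}$. The
leading word $u'$ of such a term is the nonincreasing concatenation of the new factors. Now
$v^{[d_1+\cdots+d_j]}$ is itself a shuffle of $v^{[d_1]},\ldots,v^{[d_j]}$. So $u'$ is a shuffle
of the Lyndon factors of $u$, and $u'\le u$ by (L2). It has fewer Lyndon factors than $u$, so
$u'<u$.

Hence $f_u$ has leading term $r(u)u$. It lies in $\cO$ by Proposition~\ref{powersums}, so by
Proposition~\ref{ring} it equals $\Psi_u$ plus an integer combination of the $\Psi_{u'}$ with
$u'<u$ of the same length. The change of basis is unitriangular.
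\end{proof}

\section{Distinct-vertex graphs}\label{graphs}

In this section the ordered set of letters may be infinite. Trees are finite and are taken up to
isomorphism.

\subsection{Relations among trees}

\begin{definition}
Let $\E(\Gamma)$ be the abelian group generated by $\Gamma$-trees, subject to two kinds of
relations.
\begin{itemize}
\item {\bf Antisymmetry.} Reversing an edge multiplies a tree by $-1$.
\item {\bf Cycle relations.} If $H$ is a connected $\Gamma$-graph whose underlying graph has
exactly one cycle $C$, and $C$ is directed, then $\sum_{e\in C}(H-e)=0$.
\end{itemize}
This group is graded by content. Let $\E_i(\Gamma)$ be the part spanned by trees with $i$ edges.
\end{definition}

The cycle relations are the circuit relations of Orlik and Solomon \cite{OS80}. For a triangle we
obtain the Arnold relation of \cite{SW11,MS20}. By antisymmetry every tree is, up to sign, a
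symbol. When no orientation is specified, we direct each edge toward its larger label.

\begin{proposition}\label{short}
If $\Gamma$ is complete, all cycle relations follow from antisymmetry and the relations for
triangles and for squares labeled $a,b,a,b$.
\end{proposition}

\begin{proof}
Suppose that nonconsecutive vertices $u,v$ of $C$ have different labels. Let $C_1$ be the path in
$C$ from $u$ to $v$, and $C_2$ the path from $v$ to $u$. Add the relations of the graphs
$H-e+(u\to v)$ for $e\in C_1$ and of the graphs $H-f+(v\to u)$ for $f\in C_2$. These graphs have
shorter cycles. The terms containing the new edge cancel in pairs by antisymmetry, leaving the
relation of $H$. If there are no such $u,v$, then $C$ is a triangle or a square labeled
$a,b,a,b$, since in a longer cycle some vertex is nonconsecutive with both ends of an edge.
\end{proof}

\subsection{Basic trees}

We eliminate the largest letter $b$ of a tree by absorbing it into new letters. A leaf labeled $b$
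is absorbed by its neighbor. Any other vertex labeled $b$ absorbs one of its own neighbors, which
must be the least one.

Order unoriented rooted $\Gamma$-trees recursively. First compare the labels of the roots. If
these agree, list the branches at each root in nonincreasing order and compare the two lists
lexicographically. This is a total order.

\begin{definition}
Fix a letter $b$. A {\bf core} is a rooted $\Gamma$-tree whose labels are all less than $b$ and
whose root label is adjacent to $b$. A {\bf block} $\beta$ is a rooted tree obtained from a core
by attaching zero or more leaves labeled $b$ to its root. Let $\beta^+$ be the rooted tree
$(\beta)b$, which has a new root labeled $b$ joined to the root of $\beta$.

The {\bf derived graph} $\Gamma^b$ has as its letters all of the $\beta$ and $\beta^+$, ordered
as rooted trees. Its edges join $\beta^+$ to each block $\beta'$ with $\beta\le\beta'$. The
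{\bf expansion} of a $\Gamma^b$-tree is the $\Gamma$-tree obtained by replacing each vertex by the
rooted tree which labels it, and each edge by an edge between roots.
\end{definition}

Direct the edges inside each $\beta$ and $\beta^+$ toward its root. Expansion then takes each
defining relation to one of the same kind, so it induces a homomorphism
$\E(\Gamma^b)\to\E(\Gamma)$.

\begin{definition}\label{basic}
We define {\bf basic} trees, without regard to orientation, for all $\Gamma$ at once. A tree with
one vertex is basic. A larger $\Gamma$-tree $T$, with largest label $b$, is basic if it is the
expansion of a $\Gamma^b$-tree $T'$ such that
\begin{itemize}
\item $T'$ is basic, and is not a single vertex labeled by some $\beta^+$;
\item for each label $\beta$ or $\beta^+$ of $T'$, the core of $\beta$ is a basic core.
\end{itemize}
Here a {\bf basic core} is a core whose underlying tree is basic, and which is the least of the
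cores with that underlying tree.
\end{definition}

Since $b$ occurs in $T$, both $T'$ and the cores have fewer vertices than $T$. So this is a
recursion on the number of vertices. The same recursion shows that whether a tree is basic depends
only on the ordered full subgraph of $\Gamma$ spanned by its labels.

\begin{example}\label{path}
For the free group on $a<b$ the blocks are $a_0<a_1<\cdots$, where $a_j$ is a vertex $a$ with $j$
leaves $b$. The path $a-b-a-b-a$ is the expansion of $a_0^+-a_0-a_0^+$. That tree is a single block
for the letter $a_0^+$, so the path is basic. The path $a-b-a-b-a-b$ reads
$a_0-b-a_0-b-a_1$ in blocks. Its second $b$ would have to absorb its least neighbor $a_0$, but that
neighbor is also attached to the first $b$. So this path is not basic.
\end{example}

\subsection{Reduction to basic trees}

\begin{theorem}\label{span}
The basic trees span $\E(\Gamma)$ over the integers.
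\end{theorem}

\begin{proof}
We use induction on the number $n$ of vertices, for all $\Gamma$ at once. The case $n=1$ is
immediate. Fix a content of degree $n\ge2$ with largest letter $b$. There are finitely many trees
with this content. The \emph{pieces} of such a tree are the components left after deleting the
vertices labeled $b$. Call the tree \emph{tidy} if each piece meets the deleted edges at a single
vertex, its \emph{root}, and is a basic core when rooted there.

\medskip
\emph{Step 1: tidy trees span.} We use downward induction on the number of pieces. Let $T$ have $c$
pieces, and work modulo the span $N$ of the trees with more than $c$ pieces.

Suppose that a vertex $j$ labeled $b$ is attached to a piece $K$ at $p$, and let $q$ be another
vertex of $K$ whose label is adjacent to $b$. We claim that moving the end of this edge from $p$ to
$q$ does not change $T$ modulo $N$. Reversing the same edges in both trees, we may assume that the
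edge is $j\to p$ and that the path from $p$ to $q$ in $K$ is directed. Add the edge $q\to j$ and
apply the cycle relation. Deleting an edge of $K$ gives a tree in $N$. The two remaining terms,
with antisymmetry, give the claim.

Consequently, any $\Gamma$-tree with the content of $K$ can be put in the place of $K$, and the
result modulo $N$ does not depend on where the edges from the $b$'s are attached. The terms of a
defining relation have a common vertex set, so we may use the same attachments in all of them, and
the result is again a defining relation. Substitution is therefore a homomorphism on the part of
$\E(\Gamma)$ with the content of $K$. By induction on $n$ we may replace $K$ by a combination of
basic trees. In each of them we attach the $b$'s at a vertex which makes it a basic core. Treating
each piece in turn expresses $T$ by tidy trees modulo $N$.

\medskip
\emph{Step 2: each $b$ can be made to absorb its least neighbor.} In a tidy tree, call a vertex
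labeled $b$ \emph{inner} if it is not a leaf. For a root $p$, let $\beta(p)$ be the block formed by
its piece and the leaves labeled $b$ at $p$, and let $\delta(p)$ be the number of inner neighbors
of $p$. The \emph{key} of $p$ is the pair $(\beta(p),\delta(p))$, and keys are ordered
lexicographically. An inner vertex is \emph{good} if a neighbor of least key has $\delta=1$. We
claim that the tidy trees whose inner vertices are all good span.

Say that one tidy tree is \emph{simpler} than another if it has more leaves labeled $b$, or has
equally many and its list of keys, sorted in nondecreasing order, is lexicographically smaller. It
suffices to write a tidy tree $T$ with an inner vertex $j$ which is not good as an integer
combination of simpler tidy trees. We do so by induction on the degree of $j$.

Let $p$ be a neighbor of $j$ of least key. Since $\delta(p)\ge2$, it has another inner neighbor
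$j'$. Since $j$ is inner, it has another neighbor $q$. Adding the edge $j'q$ creates the square
$j,p,j',q$. Its cycle relation reads
\[
T=\pm T_{jp}\pm T_{pj'}\pm T_{jq},
\]
where $T_e$ is obtained from $T$ by adding $j'q$ and deleting $e$. The three trees are tidy. Among
the vertices labeled $b$, only $j$ and $j'$ can change degree, and the degree of $j'$ does not
fall. So any term in which $j$ has become a leaf is simpler than $T$. In the other terms the inner
vertices and the blocks are the same as in $T$, and we compare keys.

In $T_{jp}$ and $T_{pj'}$ the number $\delta(p)$ falls by one, $\delta(q)$ rises by one, and no
other key changes. The key of $p$ was at most that of $q$, so the sorted list of keys becomes
smaller, and these trees are simpler. In $T_{jq}$ no key changes. The vertex $p$ is still a
neighbor of $j$ of least key, so $j$ is still not good, but its degree has fallen. By induction
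$T_{jq}$ is a combination of trees simpler than itself, and hence simpler than $T$.

\medskip
\emph{Step 3: passing to the derived graph.} Let $T$ be tidy with all inner vertices good. For each
inner vertex $j$ choose a neighbor $p(j)$ of least key. This root has no other inner neighbor.
Contract $j$ and the block at $p(j)$ to a vertex labeled $\beta(p(j))^+$, and contract each
remaining block to a vertex labeled by that block. Every other neighbor $q$ of $j$ is the root of a
remaining block, and has $\beta(q)\ge\beta(p(j))$. So the result is a $\Gamma^b$-tree $T'$ with
basic cores, whose expansion is $\pm T$. It is not a single vertex $\beta^+$, because inner
vertices have at least two neighbors.

Since $T'$ has fewer than $n$ vertices, it is an integer combination in $\E(\Gamma^b)$ of basic
trees with the same content. Their expansions are basic by Definition~\ref{basic}.
\end{proof}

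\subsection{Counting basic trees}

\begin{theorem}\label{count}
Let $\Gamma$ be finite. In each content, the number of basic trees equals the number of normal
Lyndon words.
\end{theorem}

\begin{proof}
Set
\[
B_\Gamma=\prod_{T\text{ basic}}(1-z^T),\qquad W_\Gamma=\sum_I\prod_{a\in I}(-z_a),
\]
where $I$ runs over the sets of pairwise nonadjacent letters. The formula of Cartier and Foata
\cite{CF69} says that $\sum_{w\text{ normal}}z^w=1/W_\Gamma$. By Lemma~\ref{lyndon}(1), it follows
that $\prod_{w\in\Lyn}(1-z^w)=W_\Gamma$. A product of this form determines the number of its factors
with each content, so it suffices to prove that $B_\Gamma=W_\Gamma$.

Write $\equiv$ for equality in degrees at most $n$. We prove $B_\Gamma\equiv W_\Gamma$ for all finite
$\Gamma$, by induction on $n$ and then on the number of letters. The cases $n=0$ and $S=\emptyset$
are immediate. Let $b$ be the largest letter. Let $\Gamma'$ be obtained by deleting $b$, and
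$\Gamma''$ by deleting $b$ and its neighbors, so that
$W_\Gamma=W_{\Gamma'}-z_bW_{\Gamma''}$.

Let $\beta_1<\cdots<\beta_s$ be the blocks with basic core and at most $n$ vertices, and let $\Delta$
be the full subgraph of $\Gamma^b$ on the $\beta_j$ and $\beta_j^+$. Give $\beta_j$ the weight
$y_j=z^{\beta_j}$ and give $\beta_j^+$ the weight $z_by_j$. With these weights substituted for the
variables of $\Delta$, we claim that
\begin{equation}\label{derived}
B_\Delta\equiv W_\Delta .
\end{equation}
Before the substitution the two sides agree in degrees below $n$, by induction. They also agree on
monomials involving no $\beta_j^+$, because the $\beta_j$ are pairwise nonadjacent. Any other
monomial has degree greater than $n$ after the substitution, which proves \eqref{derived}.

Next let $P=\prod_j(1-y_j)$ and $Q=\prod_j(1-z_by_j)$. Then
\begin{equation}\label{half}
(1-z_b)W_\Delta=P-z_bQ .
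\end{equation}
This is clear if $s=0$. Otherwise let $W_1,P_1,Q_1$ be the same quantities with $\beta_1$ and
$\beta_1^+$ omitted. The letter $\beta_1$ is adjacent only to $\beta_1^+$, and the neighbors of
$\beta_1^+$ are all of the $\beta_j$. So $W_\Delta=(1-y_1)W_1-z_by_1Q_1$, and by induction on $s$,
\[
(1-z_b)W_\Delta=(1-y_1)(P_1-z_bQ_1)-(1-z_b)z_by_1Q_1=P-z_bQ .
\]

The blocks with a given core $K$ have weights $z^K,z_bz^K,z_b^2z^K,\ldots$, so $P/Q$ telescopes. The
basic cores correspond to the basic $\Gamma'$-trees which contain a neighbor of $b$. Hence
\begin{equation}\label{telescope}
P/Q\equiv\prod_{K\text{ a basic core}}(1-z^K)=B_{\Gamma'}/B_{\Gamma''} .
\end{equation}

We now list the basic $\Gamma$-trees. Those containing no neighbor of $b$ are the basic
$\Gamma''$-trees and the single vertex $b$. The others are the expansions of the basic
$\Gamma^b$-trees $T'$ with basic cores, other than single vertices $\beta^+$. Those in which $b$
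does not occur arise, once each, when $T'$ is a single core. If $b$ does occur, the expansion again
determines $T'$. Indeed, the roots of the $\beta^+$ are the vertices labeled $b$ which are not
leaves, and deleting them leaves the blocks. Each of them has absorbed a copy of its least adjacent
block which meets no other such vertex, and any two such copies are exchanged by an automorphism.
Therefore
\[
B_\Gamma\equiv B_{\Gamma''}\,(1-z_b)\,B_\Delta/Q .
\]
Applying \eqref{derived}, \eqref{half}, \eqref{telescope} and the induction on the number of letters,
\[
B_\Gamma\equiv B_{\Gamma''}\,(P/Q-z_b)\equiv B_{\Gamma'}-z_bB_{\Gamma''}
\equiv W_{\Gamma'}-z_bW_{\Gamma''}=W_\Gamma . \qedhere
\]
\end{proof}

\section{The main theorem, and consequences}

\subsection{Proof of the main theorem}

Let $\Lyn_i$ be the set of normal Lyndon words of length $i+1$. For a free group these are all of
the Lyndon words of that length.

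\begin{theorem}\label{main}
Let $\Gamma$ be finite, let $G=G_\Gamma$ and let $i\ge0$.
\begin{enumerate}
\item Letter-linking defines an injective homomorphism
\[
\Phi:\E_i(\Gamma)\longrightarrow\Hom(\gamma_iG/\gamma_{i+1}G,\Z).
\]
\item The basic trees with $i$ edges form a $\Z$-basis of $\E_i(\Gamma)$.
\item The $\partial_w$ with $w\in\Lyn_i$ form a $\Z$-basis of the target, and the
$\kappa(w)\partial_w$ form a $\Z$-basis of the image. In particular
\[
\operatorname{coker}\Phi\;\cong\;\bigoplus_{w\in\Lyn_i}\Z/\kappa(w)\Z .
\]
\end{enumerate}
\end{theorem}

The first clause of (3) is classical \cite{CFL58,Lal93}, and we include its short proof.

\begin{proof}
Deleting one edge from a tree disconnects it, as does deleting two or more edges from a graph with
one cycle. Disconnected graphs with $i+1$ vertices vanish on $\gamma_iG$. So
Proposition~\ref{identities}(1) and (2) restrict to the antisymmetry and cycle relations, and $\Phi$
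is well defined.

By Proposition~\ref{ring} and the vanishing of products, the image of $\Phi$ consists of the
restrictions to $\gamma_iG$ of all elements of $\cO$ of degree $i+1$. By Theorem~\ref{structure},
$\cO$ is a polynomial ring on elements $c_w$ indexed by $w\in\Lyn$, namely $c_a=\partial_a$ and
$c_{v^{[d]}}=h_d[v]$ for $v\in V$. So the image is spanned by the restrictions of the $c_w$ with
$w\in\Lyn_i$. By \eqref{newton}, $h_d$ is $p_d/d$ plus products. If $w=v^{[d]}$ with $v \in V$, then
$d$ is the greatest common divisor of the run lengths of $w$. Hence on $\gamma_iG$ we have
\[
c_w=\Psi_w/d=\kappa(w)\,\partial_w ,
\]
and $c_w=\kappa(w)\partial_w$ holds for letters too.

Now consider the map $\fL_{i+1}\to\Z^{\Lyn_i}$ with coordinates $\partial_w$. We have just seen that
every $\partial_u$ of degree $i+1$ restricts to a rational combination of these coordinates, so the
map is injective. The words in $\partial_w$ are at most $w$. So by (L3), the number
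$\langle\partial_w,P_{w'}\rangle$ is $0$ for $w<w'$ and is $1$ for $w=w'$, and the map is
surjective. With Theorem~\ref{magnus}, this proves (3).

Finally, by Theorem~\ref{span} we have surjections
\[
\Z\{\text{basic trees with $i$ edges}\}\longrightarrow\E_i(\Gamma)\longrightarrow
\operatorname{im}\Phi .
\]
By Theorem~\ref{count} and (3), the outer groups are free abelian of the same finite rank. So the
composite is an isomorphism, and hence so are both maps. This proves (1) and (2).
\end{proof}

By Proposition~\ref{agree}, for a free group the image of $\Phi$ is the integer span of the
invariants of \cite{MS20}, and Proposition~\ref{short} gives the short list of relations stated in
the introduction. Basic trees also describe linking polynomials on the whole group.

\begin{corollary}
The linking ring $\cO$ is the polynomial ring over $\Z$ on the $\Phi_T$ with $T$ basic.
\end{corollary}

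\begin{proof}
The indecomposables of $\cO$ in degree $i+1$ are free on the $c_w$, so restriction identifies them
with $\operatorname{im}\Phi$. The basic trees therefore give a basis of the indecomposables, and they
generate $\cO$. There are as many of them in each degree as there are $c_w$. The resulting surjection
from a polynomial ring is thus, in each degree, a surjection between free abelian groups of the same
finite rank.
\end{proof}

\subsection{Comparison with Fox derivatives}

On a free group, the functional $\partial_w$ is a Magnus coefficient, or equivalently an augmented
iterated Fox derivative \cite{CFL58}. Theorem~\ref{main} says how much is lost by using linking
numbers instead. All of its maps respect content.

\begin{corollary}\label{index}
In a fixed content, the index of the letter-linking invariants among all integer-valued functionals
is $\prod_w\kappa(w)$, taken over the normal Lyndon words with that content.

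If $\Gamma$ has an edge, the exponent of the cokernel of $\Phi$ on $\E_i(\Gamma)$ is exactly $i!$.
So letter-linking invariants span $\Hom(\gamma_iG/\gamma_{i+1}G,R)$ over a commutative ring $R$ if
and only if $i!$ is invertible in $R$. In that case the basic trees give a basis.
\end{corollary}

\begin{proof}
Only the exponent needs an argument. Let $w\in\Lyn_i$ have run lengths $r_1,\ldots,r_k$. Each
$r_j\cdot i!/r(w)$ is a multinomial coefficient. Taking an integer combination, we find that
$\gcd(r_1,\ldots,r_k)\cdot i!/r(w)$ is an integer, so $\kappa(w)$ divides $i!$. If $a<b$ are adjacent
letters, then $a^ib\in\Lyn_i$ and $\kappa(a^ib)=i!$.
\end{proof}

\subsection{Further directions}

Theorem~\ref{count} is proved with generating functions, and we do not give a bijection between
basic trees and Lyndon words. It would be interesting to find one, and to describe the basis of the
rational free Lie algebra which is dual to the basic trees.

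Our methods use that the relations of $G$ only make generators commute, so that single trees descend
from the free group. For a general presentation only certain linear combinations of trees descend.
These are determined rationally in \cite{GOSW24}. We do not determine the lattice which they span.

\appendix
\section{Further examples}

We work in the free group on $a<b$.

\subsection{Five letters}

With three $a$'s and two $b$'s, the Lyndon words are $aaabb$ and $aabab$, with $\kappa=12$ and
$\kappa=2$. There are two trees, and both are basic. On $\gamma_4$,
\[
\Phi_{(((b)a)(a)b)a}=-2\,\partial_{aabab},\qquad
\Phi_{((((a)b)a)b)a}=12\,\partial_{aaabb}+4\,\partial_{aabab}.
\]
The index is $24$, as computed in \cite[Appendix A.1]{MS20}, and the cokernel is
$\Z/12\oplus\Z/2$. Dividing each invariant by the largest possible integer still leaves a lattice of
index $3$. So no rescaling of individual symbols recovers the full integral dual.

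\subsection{Six letters}

With four $a$'s and two $b$'s the cokernel is $\Z/24\oplus\Z/6$. With three of each it is
$\Z/12\oplus\Z/4\oplus\Z/4$. The indices $144$ and $192$ are not factorials, unlike those observed in
\cite{MS20}.

In the second case there are four trees. Their coordinates in the basis of Theorem~\ref{main}(3) are
as follows.
\[
\begin{array}{l|ccc}
 & 12\,\partial_{aaabbb} & 4\,\partial_{aababb} & 4\,\partial_{aabbab}\\ \hline
T_1=(a)(a)((b)(b)a)b & 0 & -1 & 0\\
T_2=(a)((b)a)((b)a)b & -1 & -2 & -1\\
T_3=(((a)b)((a)b)a)b & 2 & 2 & 1\\
T_4=(((((a)b)a)b)a)b & 1 & 1 & 0
\end{array}
\]
The first three are basic, and their rows have determinant $\pm1$. The fourth is the longer path of
Example~\ref{path}. A single square relation reduces it to basic trees, namely $T_4=T_2+T_3-T_1$.

\end{document}
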